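\documentclass[a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label=\roman*),topsep=3pt,itemsep=0pt}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sQ}{\mathsf{Q}}
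\newcommand{\sd}{\mathsf{d}}
\newcommand{\Vk}{\mathcal{V}_k(\g)}
\newcommand{\Lk}{\mathcal{L}_k(\g)}
\newcommand{\Prk}{\overline{\mathrm{Pr}}_k}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\mult}{mult}

\title{Positive energy representations of admissible\\ affine vertex algebras and $\W$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that the category of all positive energy modules over a simple affine vertex algebra of admissible level is equivalent to the category of all modules over its Zhu algebra. The same holds for the Drinfeld--Sokolov reduction with respect to any nilpotent element. No weight or finiteness condition is imposed on the modules. We construct a Bernstein--Gelfand--Gelfand resolution for every positive energy module. In the affine case we show that every simple positive energy module is completely reducible over the underlying simple Lie algebra, with explicit multiplicities. It follows that admissible affine vertex algebras satisfy the strong identity condition, which disproves a conjecture of Gao and Liu.
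\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The simple affine vertex algebras $\Lk$ of admissible level, and the $\W$-algebras obtained from them, are the main testing ground for the representation theory of non-rational vertex algebras. Their highest weight modules are the subject of \cite{KW88,AM95,Ara16}, and many further positive energy modules were found in \cite{AFR17,KR19,KR22,FK21,FHR20,FHK21}. The latter works rest on the theorem of Zhu \cite{Zhu96}. It attaches to a module $E$ over the Zhu algebra $A(V)$ a positive energy $V$-module $\LL(E)$ with top component $E$, and this assignment is a bijection on simple modules. The algebra $A(\Lk)$ is a finite product of primitive quotients $U(\g)/J_\lambda$ \cite{Ara16,AE23}. For $\g$ of type $A$, Futorny, Hern\'andez Morales and K\v{r}i\v{z}ka \cite{FHK21} listed the weights $\lambda$ and realized families of simple modules $E$ by Gelfand--Tsetlin tableaux, many of them with infinite weight multiplicities. Zhu's bijection leaves two questions open. It does not say what $\LL(E)$ looks like above its top component, and it does not describe the modules which are not simple.

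Answers are known for special classes of modules. The $\Lk$-modules in the category $\mathcal{O}$ are completely reducible \cite{Ara16}, have BGG resolutions \cite{Ara14}, and in type $A$ have Gelfand--Tsetlin realizations \cite{BMRT26}. The result closest to ours is due to Arakawa, Creutzig and Kawasetsu \cite{ACK23}, who reduced extensions of almost simple relaxed highest weight modules with finite-dimensional weight spaces to extensions of their top components. Resolutions of relaxed modules for $\mathfrak{sl}_2$ were given in \cite{KS18}, and characters of modules with cuspidal top were computed in \cite{KR19,Kaw21}. The exceptional $\W$-algebras are rational \cite{Ara15b,AE23,McR21}, and a category of highest weight type is semisimple for nilpotent elements of standard Levi type \cite{AEL26}. For arbitrary modules, the passage to the Zhu algebra is governed by the strong identity condition, introduced by Damiolini, Gibney and Krashen \cite{DGK25} in order to smooth conformal blocks on nodal curves. Gao and Liu \cite{GL26} showed that universal affine vertex algebras violate this condition, and they conjectured that so does $\Lk$ at admissible levels where it is not rational.
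\medskip

This paper has three main results. The first one answers the question about non-simple modules (Theorem \ref{thm:equivalence}).

\begin{maintheorem}
Let $\g$ be a simple Lie algebra and let $k$ be an admissible number for $\g$. Let $V$ be $\Lk$ or its Drinfeld--Sokolov reduction with respect to any nilpotent element of $\g$. Then $E \mapsto \LL(E)$ is an equivalence from the category of all $A(V)$-modules to the category of all positive energy $V$-modules.
\end{maintheorem}

If $V$ has half-integral conformal weights, modules are taken in the Ramond sector. The theorem implies the strong identity condition (Corollary \ref{cor:strong}), so the conjecture of Gao and Liu is false for every $\g$ and every non-integral admissible level. The known rationality of exceptional $\W$-algebras with an even good grading is the special case in which $A(V)$ is semisimple.

The second result is a resolution of $\LL(E)$, for every $E$, by modules induced from translations $T_\lambda^\mu E$ of the top component (Theorem \ref{thm:resolution}). The third one describes the graded components. For $V=\Lk$ we obtain an isomorphism of $\g$-modules
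\begin{align*}
  \LL(E)_n \simeq \bigoplus\nolimits_\mu (T_\lambda^\mu E)^{\oplus b_{\mu,n}},
\end{align*}
where the numbers $b_{\mu,n}$ are explicit and depend only on the central character of $E$, and the summands are simple if $E$ is (Theorem \ref{thm:branching}). From the resolution we also derive a character formula (Theorem \ref{thm:characters}). At admissible levels it extends the relation between relaxed modules and $\W$-algebra characters found in \cite{KR19,Kaw21} to all types and all nilpotent orbits. Section \ref{sec:examples} contains examples.
\medskip

The proof takes the description of $A(V)$ in \cite{Ara16,Ara15b,AE23} as its input. We splice the BGG resolution of an admissible highest weight module with its dual and turn the result into a complex of Harish-Chandra bimodules. This complex is split in each degree, so it may be tensored with an arbitrary module. The idea of reaching general induced modules through Harish-Chandra bimodules comes from \cite{MS97,KM04}. For $\W$-algebras we show that reduction commutes with both induction and coinduction, for arbitrary nilpotent elements and arbitrary bimodules. This is modelled on the treatment of Verma modules and their duals in \cite{FKW92,Ara07}.
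\medskip

The ground field is $\C$. We write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$, and we use the usual sign rule for super vector spaces.

\section{Positive energy modules}

\subsection{Induced and coinduced modules}
\label{subsec:induced}

Let $V$ be a vertex superalgebra graded by conformal weights in $\frac12\Z$, which for now may be negative. A \emph{$V$-module} means a Ramond twisted weak module, so a homogeneous $a\in V$ acts by a field $\sum_{n\in\Z}a_nz^{-n-\wt a}$. If all weights are integers, there is no twist. The Borcherds identity gives
\begin{gather}
  (\partial a)_n=-(n+\wt a)a_n, \qquad
  [a_m,b_n]=\sum_{j\geq0}\binom{m+\wt a-1}{j}(a_{(j)}b)_{m+n}, \label{eq:commutator}\\
  \sum_{j\geq0}\binom{\wt a}{j}(a_{(j-1)}b)_n=\sum_{l\leq0}a_lb_{n-l}\pm\sum_{l>0}b_{n-l}a_l. \label{eq:product}
\end{gather}
A $V$-module $M$ has \emph{positive energy} if it admits a grading $M=\bigoplus_{n\in\N_0}M_n$ with $a_mM_n\subset M_{n-m}$. The spaces $M_n$ may have any dimension. Morphisms of positive energy modules are all homomorphisms of $V$-modules.

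Let $\U=\bigoplus_{n\in\Z}\U_n$ be the degreewise completed algebra of modes of $V$, where $a_n\in\U_n$. We set
\begin{align*}
  \sM(V)=\U/\,\overline{\U\,\U_{>0}} \qquad\text{and}\qquad \sM'(V)=\U/\,\overline{\U_{<0}\,\U},
\end{align*}
and denote by $\sM(V)_n$ and $\sM'(V)_n$ the images of $\U_{-n}$ and $\U_n$. In both cases the component of degree zero is the Zhu algebra $A(V)$, see \cite{FZ92,DK06}. Thus $\sM(V)$ is a $(\U,A(V))$-bimodule and $\sM'(V)$ is an $(A(V),\U)$-bimodule. For a $V$-module $M$, the space $\Omega(M)$ of vectors killed by $\U_{>0}$ is an $A(V)$-module.

An $A(V)$-module $E$ gives two positive energy modules with top component $E$, the \emph{induced} and the \emph{coinduced} module
\begin{align*}
  \MM_V(E)=\sM(V)\otimes_{A(V)}E, \qquad
  \MM^\vee_V(E)=\bigoplus_{n\in\N_0}\Hom_{A(V)}(\sM'(V)_n,E).
\end{align*}
The following properties are immediate from the definitions.
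\begin{enumerate}[label=(P\arabic*)]
  \item $\Hom_V(\MM_V(E),M)=\Hom_{A(V)}(E,\Omega(M))$ for every $V$-module $M$.
  \item If $M$ is $\N_0$-graded, every homomorphism $M_0\to E$ of $A(V)$-modules extends uniquely to a graded homomorphism $M\to\MM_V^\vee(E)$.
  \item $\Omega(\MM_V^\vee(E))=E$, and every nonzero submodule of $\MM_V^\vee(E)$ has nonzero intersection with $E$.
\end{enumerate}
Let $S_E\colon\MM_V(E)\to\MM_V^\vee(E)$ extend the identity of $E$, and let $\LL(E)$ be its image. Then $\LL(E)$ is generated by $E$, we have $\Omega(\LL(E))=E$, and $\LL(E)$ is simple if $E$ is simple. If $V$ is a quotient of $\widetilde V$, then the map $S_E$ for $\widetilde V$ factors as
\begin{align*}
  \MM_{\widetilde V}(E)\twoheadrightarrow\MM_V(E)\to\MM_V^\vee(E)\hookrightarrow\MM^\vee_{\widetilde V}(E).
\end{align*}
Hence the $V$-module $\LL(E)$ may be computed over $\widetilde V$.
\medskip

We say that $V$ is of \emph{linear type} if it is freely generated by homogeneous elements whose products $a_{(j)}b$, $j\geq0$, are linear combinations of these elements and the vacuum. In this case $\U$ is the completed enveloping algebra of the Lie superalgebra of their modes, with the central element set to $1$. By the PBW theorem, ordered monomials in the modes with $n\leq0$ form a basis of $\sM(V)$, and those in the modes with $n\geq0$ form a basis of $\sM'(V)$.

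Let $\mathcal{F}_s\sM(V)$ be the span of all vectors $a^1_{n_1}\cdots a^r_{n_r}1$ with $a^i\in V$ homogeneous and $\sum_i\wt a^i\leq s$. We call this the \emph{weight filtration}.

\begin{lemma}\label{lem:gr}
Let $V$ be strongly generated by elements of positive weight, and let $a^1,\dots,a^r\in V$ be homogeneous elements of positive weight whose images generate the algebra $V/C_2(V)$.
\begin{enumerate}
  \item $\gr\sM(V)$ is a supercommutative algebra generated by the symbols of the $a^i_n$, $n\leq0$.
  \item If $V$ is of linear type and the $a^i$ generate $V/C_2(V)$ freely, these symbols are free generators.
\end{enumerate}
The same holds for $\sM'(V)$ and the modes with $n\geq0$.
\end{lemma}

\begin{proof}
By \eqref{eq:commutator} the modes induce supercommuting operators on $\gr\sM(V)$, and the class of $1$ is cyclic. So $\gr\sM(V)$ is a supercommutative algebra generated by the modes, in which $a_n=0$ for $n>0$. Put $a(z)=\sum_{n\leq0}a_nz^{-n}\in\gr\sM(V)[[z]]$. Formulas \eqref{eq:commutator} and \eqref{eq:product} give $(\partial a)(z)=0$ and $(a_{(-1)}b)(z)=a(z)b(z)$. Thus $a\mapsto a(z)$ is an algebra homomorphism on $V/C_2(V)$, which proves (i).

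In particular, $\mathcal{F}_s\sM(V)$ is spanned by the ordered monomials of weight at most $s$ in the $a^i_n$, $n\leq0$. For the defining generators of an algebra of linear type these monomials are linearly independent, so (ii) holds for them. Any two systems of free homogeneous generators of $V/C_2(V)$ are related by mutually inverse polynomial substitutions. Inserting the series $a(z)$ gives mutually inverse substitutions for the modes, and (ii) follows. For $\sM'(V)$ we let the modes act from the right.
\end{proof}

\subsection{Affine vertex algebras of admissible level}

Let $\g$ be a simple Lie algebra with a Cartan subalgebra $\h$, roots $\Delta\supset\Delta_+$, root lattice $Q$, Weyl group $W$ and Weyl vector $\rho$. We normalize the invariant form so that long roots have square length $2$. For $\mu\in\h^*$ we write $M(\mu)$ for the Verma module, $L(\mu)$ for its simple quotient, $\chi_\mu$ for their central character and $J_\mu$ for the annihilator of $L(\mu)$.

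Let $\widehat\g$ be the affine Kac--Moody algebra of $\g$. We fix an admissible number $k$. This means that $k+h^\vee=p/q$ with $p,q\in\N$ coprime, where $p\geq h^\vee$ if $q$ is coprime to the lacing number of $\g$ and $p\geq h$ otherwise. Here $h$ and $h^\vee$ are the Coxeter and dual Coxeter numbers. A weight of $\g$ or $\widehat\g$ is \emph{regular dominant} if, after adding the Weyl vector, its value on every positive real coroot lies outside $-\N_0$. For $\lambda\in\h^*$ we put $\widehat\lambda=\lambda+k\Lambda_0$ and
\begin{align*}
  \widehat\Delta(\lambda)=\{\beta\in\widehat\Delta^{\rm re};\,\langle\widehat\lambda+\widehat\rho,\beta^\vee\rangle\in\Z\},
  \qquad \Delta(\lambda)=\Delta\cap\widehat\Delta(\lambda).
\end{align*}
Let $\Prk$ be the set of $\lambda$ such that $\widehat\lambda$ is regular dominant and $\widehat\Delta(\lambda)$ is conjugate to $\widehat\Delta(0)$ under the extended affine Weyl group. It is a finite set of rational weights. Let $[\Prk]\subset\Prk$ contain one weight for each central character that occurs.

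The universal affine vertex algebra $\Vk$ is of linear type and $A(\Vk)=U(\g)$. We write $\MM$ and $\MM^\vee$ for its induction and coinduction functors. As $\g$-modules,
\begin{align}\label{eq:components}
  \MM(E)_n=F_n\otimes E, \qquad \MM^\vee(E)_n=(F'_n)^*\otimes E,
\end{align}
where $F_n$ and $F'_n$ are the graded components of $U(t^{-1}\g[t^{-1}])$ and $U(t\g[t])$. Let $\Lk$ be the simple quotient of $\Vk$.

\begin{theorem}[{\cite{Ara16}, \cite[Theorem 3.4]{AE23}}]\label{thm:zhu}
We have $A(\Lk)\simeq\prod_{\lambda\in[\Prk]}A_\lambda$, where $A_\lambda=U(\g)/J_\lambda$.
\end{theorem}

\subsection{Affine $\W$-algebras}

Let $f\in\g$ be nilpotent and let $\g=\bigoplus_{j\in\frac12\Z}\g_j$ be a good grading for $f$, given by the eigenvalues of $\ad x$ with $x\in\h$. Thus $f\in\g_{-1}$, and $\ad f\colon\g_j\to\g_{j-1}$ is injective for $j\geq\frac12$ and surjective for $j\leq\frac12$. We allow $f=x=0$. Put $\m=\g_{>0}$.

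Let $\G$ be the ghost vertex superalgebra. It is generated by odd fields $\varphi_a$, $\varphi^\xi$ for $a\in\m$, $\xi\in\m^*$, paired by evaluation, and by even fields $\Phi_a$ for $a\in\g_{1/2}$, paired by the symplectic form $(f,[a,b])$. We set
\begin{align*}
  C=\Vk\otimes\G.
\end{align*}
For $a\in\g_j$ and $\xi\in\g_j^*$, the elements $a$ and $\varphi_a$ have weight $1-j$, the element $\varphi^\xi$ has weight $j$, and $\Phi_a$ has weight $\frac12$. The cohomological degree is $1$ for $\varphi^\xi$, $-1$ for $\varphi_a$ and $0$ for the other generators. The BRST element $\sQ\in C$ is odd of weight $1$ and satisfies $\sQ_{(j)}\sQ=0$ for $j\geq0$. It defines the differential $\sd=\sQ_{(0)}$.

\begin{theorem}[{\cite{KRW03}, \cite[Sections 2 and 4]{KW04}, \cite[Section 5]{DK06}}]\label{thm:brst}
There are homogeneous elements $J^a\in a+\G$, for $a\in\g$ homogeneous, with the following properties.
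\begin{enumerate}
  \item For $a,b\in\m$ we have $\sd\varphi_a\in a+\G$, $(\sd\varphi_a)_{(0)}\varphi_b=\varphi_{[a,b]}$ and $(\sd\varphi_a)_{(j)}\varphi_b=0$ for $j>0$.
  \item The elements $J^a$ for $a\in\g_{\leq0}$, $\Phi_a$ for $a\in\g_{1/2}$ and $\varphi^\xi$ for $\xi\in\m^*$ freely generate a $\sd$-stable subalgebra $C_-$ of linear type. Identify the span of the even generators with $\g_{\leq1/2}$ and the span of the odd ones with $\m^*\simeq\g_{<0}$. Then, modulo derivatives and products of generators, $\sd$ acts on each $\g_j\subset\g_{\leq1/2}$ as $\pm\ad f$.
  \item The algebra $\W^k=H^0(C,\sd)$ is identified with the subalgebra of cocycles of degree $0$ in $C_-$. It is freely generated by homogeneous elements $w^1,\dots,w^r$ which, modulo derivatives and products, form a basis of the centralizer $\g^f$.
\end{enumerate}
\end{theorem}

We write $\MM_f$ and $\MM_f^\vee$ for induction and coinduction over $\W^k$.

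With the above weights, the assignment $at^n\mapsto a_n-k(x,a)\delta_{n,0}$ identifies modules over the factor $\Vk$ of $C$ with smooth $\widehat\g$-modules of level $k$. So $A(C)=U(\g)\otimes A(\G)$, where $A(\G)$ is the tensor product of a Clifford algebra and a Weyl algebra. The image $\overline\sQ\in A(C)$ of the mode $\sQ_0$ is the finite BRST element. By a \emph{Harish-Chandra bimodule} we mean a finitely generated $U(\g)$-bimodule $X$ whose adjoint action integrates to the adjoint group. For such $X$, let $C(X)=X\otimes A(\G)$ with the differential $\ad\overline\sQ$, and let $H_f(X)=H^0(C(X))$.

\begin{theorem}[{\cite{Gin09,Los11,Ara15a}, \cite[Sections 2 and 8]{Ara15b}}]\label{thm:reduction}
\leavevmode
\begin{enumerate}
  \item $H^i(C(X))=0$ for $i\neq0$ and every Harish-Chandra bimodule $X$.
  \item The Drinfeld--Sokolov reduction $\W_k=H^0(\Lk\otimes\G,\sd)$ is a quotient of $\W^k$.
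  \item The natural map $A(\W^k)\to H_f(U(\g))$ is an isomorphism, and it induces an isomorphism $A(\W_k)\simeq H_f(A(\Lk))$.
\end{enumerate}
\end{theorem}

Together with Theorem \ref{thm:zhu} this gives
\begin{align}\label{eq:zhu W}
  A(\W_k)\simeq\prod_{\lambda\in[\Prk]}B_\lambda, \qquad B_\lambda=H_f(A_\lambda),
\end{align}
where some factors may be zero. The center $Z(\g)$ of $U(\g)$ maps to the center of $A(\W^k)$ and acts on $B_\lambda$ through $\chi_\lambda$. For $f=0$ we have $\W^k=\Vk$, $\W_k=\Lk$ and $B_\lambda=A_\lambda$.

\section{Resolutions of admissible bimodules}

From now on we fix $\lambda\in\Prk$. The letter $F$ always denotes a finite-dimensional $\g$-module with weights in $Q$.

\subsection{Translation of admissible modules}

Let $W_\lambda$ be the Weyl group of $\Delta(\lambda)$, let $\varepsilon$ be the sign character, and let $\Xi$ be the set of regular dominant weights in $\lambda+Q$. For $\xi\in\lambda+Q$ put
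\begin{align*}
  \vartheta(\xi)=\sum_{y\in W_\lambda}\varepsilon(y)\ch M(y\cdot\xi).
\end{align*}
We have $\vartheta(\mu)=\ch L(\mu)$ for $\mu\in\Xi$ by \cite{Jan79}.

\begin{lemma}\label{lem:semisimple}
For $\mu\in\Xi$, the module $F\otimes L(\mu)$ is a direct sum of modules $L(\nu)$ with $\nu\in\Xi$.
\end{lemma}

\begin{proof}
Since $\ch F$ is $W$-invariant, we have
\begin{align}\label{eq:brauer}
  \ch(F\otimes L(\mu))=\sum_{\eta\in Q}\dim F_\eta\;\vartheta(\mu+\eta),
\end{align}
where $F_\eta$ is the weight space of weight $\eta$. Each $\vartheta(\mu+\eta)$ is zero or equals $\pm\ch L(\nu)$ with $\nu\in\Xi$. So all composition factors have highest weights in $\Xi$. Distinct elements of $\Xi$ lie in distinct $W_\lambda$-orbits, hence in distinct blocks of the category $\mathcal{O}$, and simple objects of $\mathcal{O}$ have no self-extensions.
\end{proof}

For a $\g$-module $N$, let $\X(N)$ be the bimodule of those elements of $\Hom_\C(M(\lambda),N)$ on which the adjoint action is locally finite.

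\begin{theorem}[{\cite{BG80}, \cite[Chapter 6]{Jan83}}]\label{thm:BG}
The functor $\X$ is an equivalence from the category of modules in $\mathcal{O}$ with weights in $\lambda+Q$ to the category of Harish-Chandra bimodules killed by $\ker\chi_\lambda$ on the right. The canonical map $F\otimes\X(N)\to\X(F\otimes N)$ is an isomorphism.
\end{theorem}

Let $\mu\in\Xi$ and let $F$ be simple with extremal weight $\mu-\lambda$. If a $\g$-module $E$ has central character $\chi_\lambda$, its \emph{translation} $T_\lambda^\mu E$ is the direct summand of $F\otimes E$ with generalized central character $\chi_\mu$. As $\lambda$ and $\mu$ are regular dominant, $T_\lambda^\mu$ is an equivalence between the categories of all $\g$-modules with these central characters, with inverse $T_\mu^\lambda$, and $T_\lambda^\mu L(\lambda)\simeq L(\mu)$ \cite{Jan79,BG80}. We set $X_\mu=\X(L(\mu))$.

\begin{lemma}\label{lem:projective}
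We have $X_\lambda\simeq A_\lambda$ and $X_\mu\otimes_{A_\lambda}E\simeq T_\lambda^\mu E$ for every $A_\lambda$-module $E$. The right $B_\lambda$-module $H_f(X_\mu)$ is finitely generated and projective, and $H_f(F\otimes X_\mu)\simeq H_f(X_\mu)^{\oplus\dim F}$ as right $B_\lambda$-modules.
\end{lemma}

\begin{proof}
The projection $M(\lambda)\to L(\lambda)$ defines a bimodule map $U(\g)\to X_\lambda$ with kernel $J_\lambda$. It is onto because $X_\lambda$ is simple. Applying $\X$ to $T_\lambda^\mu L(\lambda)\simeq L(\mu)$ gives $X_\mu\simeq T_\lambda^\mu A_\lambda$. This is a bimodule direct summand of some $F\otimes A_\lambda$, and the formula for $T_\lambda^\mu E$ follows.

The element $\overline\sQ$ involves only the subalgebra $\m$ of $\g$, and $\m$ acts nilpotently on any $F$. A complete $\m$-stable flag in $F$ therefore filters $C(F\otimes X_\mu)$ by right dg submodules with subquotients $C(X_\mu)$. By Theorem \ref{thm:reduction}(i), the right module $H_f(F\otimes X_\mu)$ has a filtration with $\dim F$ subquotients $H_f(X_\mu)$. For $\mu=\lambda$ this shows that $H_f(F\otimes A_\lambda)$ is free of finite rank. Hence every $H_f(X_\mu)$ is finitely generated and projective, and so the filtration always splits.
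\end{proof}

For a $B_\lambda$-module $E$ we may thus define, consistently with the case $f=0$,
\begin{align*}
  T_\lambda^\mu E=H_f(X_\mu)\otimes_{B_\lambda}E.
\end{align*}
It is an $A(\W^k)$-module on which $Z(\g)$ acts through $\chi_\mu$.

\subsection{Complete resolutions}

Let $\widehat W_\lambda$ be the Weyl group of $\widehat\Delta(\lambda)$ and $\ell$ its length function as a Coxeter group. The simple roots of $\Delta(\lambda)$ are those simple roots of $\widehat\Delta(\lambda)$ which do not involve $\delta$, so $W_\lambda$ is a standard parabolic subgroup of $\widehat W_\lambda$. Let $\widehat W^\lambda$ be the set of shortest representatives of $W_\lambda\backslash\widehat W_\lambda$. For $w\in\widehat W_\lambda$ we define $\lambda_w\in\lambda+Q$ and $n_w\in\N_0$ by
\begin{align*}
  w\cdot\widehat\lambda=\lambda_w+k\Lambda_0-n_w\delta.
\end{align*}
The invariance of the bilinear form gives
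\begin{align}\label{eq:nw}
  2(k+h^\vee)\,n_w=|\lambda_w+\rho|^2-|\lambda+\rho|^2.
\end{align}
Since $\widehat\lambda$ is regular, $\lambda_w$ determines $w$. Hence only finitely many $w$ have $n_w$ below a given bound.

\begin{lemma}\label{lem:non-admissible}
Let $w\in\widehat W^\lambda$. Then $\lambda_w\in\Xi$. If $w\neq e$, then $n_w>0$ and $\chi_{\lambda_w}\neq\chi_\mu$ for all $\mu\in\Prk$.
\end{lemma}

\begin{proof}
The element $w^{-1}$ maps positive roots of $\Delta(\lambda)$ to positive roots, so $\lambda_w\in\Xi$. The difference $\widehat\lambda-w\cdot\widehat\lambda$ is a combination, with positive coefficients, of the simple roots of $\widehat\Delta(\lambda)$ occurring in a reduced expression of $w$. If $w\neq e$, one of them lies outside $\Delta$, and so $n_w>0$.

Suppose that $\mu=y\cdot\lambda_w\in\Prk$ for some $y\in W$. Let $\beta\in\widehat\Delta(\lambda)$ be positive, and consider the integer
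\begin{align*}
  \langle w(\widehat\lambda+\widehat\rho),\beta^\vee\rangle=\langle\widehat\mu+\widehat\rho,y(\beta)^\vee\rangle.
\end{align*}
If $\beta\in\Delta$, the left side is positive because $\lambda_w\in\Xi$. Otherwise $\delta$ has a positive coefficient in $\beta$, hence in $y(\beta)$, and the right side is positive. Thus $w\cdot\widehat\lambda$ is regular dominant, which forces $w=e$.
\end{proof}

\begin{definition}
Let $V$ be $\Vk$ or $\W^k$, and let $(E_\mu)_{\mu\in\Xi}$ be a family of $A(V)$-modules. Put
\begin{align*}
  E^{(i)}=\bigoplus_{w\in\widehat W^\lambda,\ \ell(w)=i}E_{\lambda_w},
\end{align*}
and grade $\MM_V(E^{(i)})$ and $\MM^\vee_V(E^{(i)})$ so that $E_{\lambda_w}$ has degree $n_w$. A \emph{complete resolution} of the family is an exact sequence of graded $V$-modules
\begin{align*}
  \cdots\to\MM_V(E^{(1)})\to\MM_V(E_\lambda)\xrightarrow{\ S_{E_\lambda}\ }\MM_V^\vee(E_\lambda)\to\MM_V^\vee(E^{(1)})\to\cdots,
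\end{align*}
whose further terms are $\MM_V(E^{(i)})$ on the left and $\MM^\vee_V(E^{(i)})$ on the right, for $i=2,3,\dots$
\end{definition}

In each degree, a complete resolution has only finitely many nonzero terms.

\begin{proposition}\label{prop:hw}
The family $(L(\mu))_{\mu\in\Xi}$ has a complete resolution over $\Vk$.
\end{proposition}

\begin{proof}
We argue as in \cite{Ara14}. Let $\g'$ be the affine Kac--Moody algebra defined by the simple roots of $\widehat\Delta(\lambda)$. By \cite[Theorem 11]{Fie06}, the block of the trivial module in the category $\mathcal{O}$ of $\g'$ is equivalent to the block of $\widehat\lambda$ for $\widehat\g$. Under this equivalence, the Verma and simple modules with highest weight $w\cdot0$ go to those with highest weight $w\cdot\widehat\lambda$.

The trivial $\g'$-module has a generalized BGG resolution for the parabolic subalgebra attached to the finite group $W_\lambda$, see \cite{RW82} and \cite[Chapter IX]{Kum02}. Its $i$-th term is the direct sum of the generalized Verma modules with highest weights $w\cdot0$, where $w\in\widehat W^\lambda$ and $\ell(w)=i$. Each of them has a finite resolution by the Verma modules with highest weights $yw\cdot0$, $y\in W_\lambda$. Its image $N_w$ under the equivalence is therefore a highest weight module with the same character as $\MM(L(\lambda_w))$, shifted by $n_w$. So the top component of $N_w$ is $L(\lambda_w)$, and the surjection $\MM(L(\lambda_w))\to N_w$ is an isomorphism.

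We have obtained a resolution of the simple module $\LL(L(\lambda))$ by the required induced modules. The duality of the category $\mathcal{O}$ fixes simple modules and sends $\MM(L(\mu))$ to $\MM^\vee(L(\mu))$. It remains to splice the resolution with its dual and to rescale the middle map.
\end{proof}

\begin{proposition}\label{prop:bimodule}
The family $(X_\mu)_{\mu\in\Xi}$ has a complete resolution over $\Vk$ whose maps are right $A_\lambda$-linear. Moreover, $\LL(A_\lambda)_n\simeq\X(\LL(L(\lambda))_n)$.
\end{proposition}

\begin{proof}
Let $N$ be a graded $\Vk$-module whose components lie in the category $\mathcal{O}$ of $\g$ and have weights in $\lambda+Q$. The space $\X(N)=\bigoplus_n\X(N_n)$ is stable under composition with $at^m$, since $\g t^m$ is a finite-dimensional $\g$-module. So $\X(N)$ is a graded $\Vk$-module with a commuting right action of $U(\g)$, and it depends exactly on $N$. Properties (P1) and (P2) give natural maps
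\begin{align*}
  \MM(X_\mu)\to\X(\MM(L(\mu))) \qquad\text{and}\qquad \X(\MM^\vee(L(\mu)))\to\MM^\vee(X_\mu).
\end{align*}
By \eqref{eq:components}, in degree $n$ the first one is the canonical map of Theorem \ref{thm:BG} for $F=F_n$, and the second one is the inverse of that map for $F=(F_n')^*$. Both are thus isomorphisms. Now apply $\X$ to Proposition \ref{prop:hw}.
\end{proof}

\section{Reduction of induced and coinduced modules}

The derivation $\sd$ acts on modes by $\sd(a_n)=(\sd a)_n$. Hence $A(C)$ is a dg algebra, $\sM(C)$ is a right dg module over it and $\sM'(C)$ is a left one. The same holds for $C_-$, and for $\W^k$ with the zero differential. The next proposition does not use the admissibility of $k$.

\begin{proposition}\label{prop:homotopy}
The ordered monomials in the modes $w^i_n$ with $n<0$, respectively $n>0$, form a basis of $\sM(\W^k)$, respectively $\sM'(\W^k)$, over $A(\W^k)$. The natural maps
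\begin{align*}
  \sM(\W^k)\otimes_{A(\W^k)}A(C)\to\sM(C), \qquad A(C)\otimes_{A(\W^k)}\sM'(\W^k)\to\sM'(C)
\end{align*}
are homotopy equivalences of dg $A(C)$-modules in each degree.
\end{proposition}

\begin{proof}
We treat $\sM$. The proof for $\sM'$ is obtained by reversing all products and the signs of all mode indices.

\emph{Step 1: new generators of $C_-$.} Choose a homogeneous basis of a graded complement of $\g^f$ in $\g_{\leq1/2}$, and let $y^1,\dots,y^s$ be the corresponding even generators of $C_-$. Put $v^j=\sd y^j$. The map $\ad f\colon\g_{\leq1/2}\to\g_{<0}$ is surjective with kernel $\g^f$. By Theorem \ref{thm:brst}, the linear parts of the $w^i$, $y^j$, $v^j$ therefore form a basis of the space of generators of $C_-$. All generators have positive weight, so the $w^i$, $y^j$, $v^j$ generate the superalgebra $C_-/C_2(C_-)$ freely.

By Lemma \ref{lem:gr}(ii), their modes with $n\leq0$ generate $\gr\sM(C_-)$ freely. Hence $\sM(C_-)$ is a free right $A(C_-)$-module, and the ordered monomials in their negative modes form a basis compatible with the weight filtration. By Lemma \ref{lem:gr}(i), the ordered monomials in the $w^i_n$, $n\leq0$, span $\sM(\W^k)$, and we have just seen that their images in $\sM(C_-)$ are linearly independent. This proves the first assertion.

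\emph{Step 2: from $\W^k$ to $C_-$.} By Step 1 there is an exact sequence of right dg $A(C_-)$-modules
\begin{align*}
  0\to\sM(\W^k)\otimes_{A(\W^k)}A(C_-)\to\sM(C_-)\to K\to0,
\end{align*}
which splits if the differentials are ignored. Each $K_n$ is free of finite rank. Let $Y$ be the complex spanned by the $y^j_m$ and $v^j_m$ with $m<0$. It is acyclic. For the weight filtration we have an isomorphism of complexes
\begin{align*}
  \gr K\simeq\C[w^i_m;\,m<0]\otimes S^{>0}(Y)\otimes\gr A(C_-).
\end{align*}
Choose a contraction of $S^{>0}(Y)$ preserving degree and weight. Using the monomial basis, lift it to an $A(C_-)$-linear filtered operator $\eta$ on $K_n$. Then $\sd\eta+\eta\sd=1-\tau$, where $\tau$ is an $A(C_-)$-linear chain map which strictly lowers the filtration. The filtration is indexed by $\frac12\N_0$ and $K_n$ is finitely generated, so $\tau$ is nilpotent. Thus the automorphism $1-\tau$ is null-homotopic, and $K_n$ is contractible. It follows that the first map in the sequence is a homotopy equivalence. It remains one after applying $\otimes_{A(C_-)}A(C)$.

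\emph{Step 3: from $C_-$ to $C$.} Let $\mathfrak{a}$ be the span of the modes $(\varphi_a)_m$ and $(\sd\varphi_a)_m$ with $a\in\m$ and $m<0$. By Theorem \ref{thm:brst}(i) and the Leibniz rule, $\mathfrak{a}$ is a dg Lie superalgebra, and it is acyclic. Symmetrization identifies the complexes $S(\mathfrak{a})$ and $U(\mathfrak{a})$, so $\C\to U(\mathfrak{a})$ is a homotopy equivalence. It now suffices to show that the multiplication map
\begin{align}\label{eq:multiplication}
  U(\mathfrak{a})\otimes\big(\sM(C_-)\otimes_{A(C_-)}A(C)\big)\to\sM(C),
\end{align}
which is a map of right dg $A(C)$-modules, is bijective.

We have $\sM(C)=U(\g[t^{-1}])\otimes\sM(\G)$. Filter it by the PBW filtration of the first factor, with associated graded space $S(\g[t^{-1}])\otimes\sM(\G)$. For $m<0$, the symbols of $J^a_m$ and of $(\sd\varphi_a)_m$ are the multiplication by $at^m$, while the ghost modes act on the second factor. Since $\g=\m\oplus\g_{\leq0}$, the ordered monomials in the negative modes of the $\varphi_a$, the $\sd\varphi_a$ and the defining generators of $C_-$ form a basis of $\sM(C)$ over $A(C)$. Hence \eqref{eq:multiplication} sends a basis to a basis.
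\end{proof}

Let $N$ be a graded $\Vk$-module with a commuting right action of $U(\g)$. Then $N\otimes\sM(\G)$ is a $C$-module with a commuting right action of $A(C)$. We equip it with the differential $u\mapsto\sQ_0u-(-1)^{|u|}u\,\overline\sQ$, where $|u|$ is the parity, and denote its cohomology by $\mathsf{H}^i(N)$. This is a graded $\W^k$-module with a commuting right action of $A(\W^k)$.

\begin{corollary}\label{cor:reduction}
For a Harish-Chandra bimodule $X$ we have natural isomorphisms
\begin{align*}
  \mathsf{H}^0(\MM(X))\simeq\MM_f(H_f(X)), \qquad \mathsf{H}^0(\MM^\vee(X))\simeq\MM^\vee_f(H_f(X)),
\end{align*}
which are the identity on the top components, and $\mathsf{H}^i$ vanishes on both modules for $i\neq0$.
\end{corollary}

\begin{proof}
The nonzero modes of the generators of $\G$ supercommute with the zero modes, and the bracket pairs positive with negative modes nondegenerately. Therefore $\sM(\G)=\MM_\G(A(\G))\simeq\MM^\vee_\G(A(\G))$, which gives
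\begin{align*}
  \MM(X)\otimes\sM(\G)&\simeq\sM(C)\otimes_{A(C)}C(X),\\
  \MM^\vee(X)\otimes\sM(\G)&\simeq\bigoplus\nolimits_n\Hom_{A(C)}(\sM'(C)_n,C(X)).
\end{align*}
These are isomorphisms of complexes. Indeed, $\sd$ acts on modes as $\ad\sQ_0$, and in the differential of the tensor product or of the Hom complex the two terms in which $\overline\sQ$ acts on $C(X)$ from the left cancel. By Proposition \ref{prop:homotopy}, the natural maps
\begin{align*}
  \MM_f(C(X))\to\MM(X)\otimes\sM(\G), \qquad \MM^\vee(X)\otimes\sM(\G)\to\MM^\vee_f(C(X))
\end{align*}
are quasi-isomorphisms. They commute with $\W^k$ and with the right action of $A(\W^k)$. The functors $\MM_f$ and $\MM_f^\vee$ are exact by the same proposition, so they commute with cohomology. We conclude by Theorem \ref{thm:reduction}(i).
\end{proof}

\begin{proposition}\label{prop:W bimodule}
The family $(H_f(X_\mu))_{\mu\in\Xi}$ has a complete resolution over $\W^k$ whose maps are right $B_\lambda$-linear.
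\end{proposition}

\begin{proof}
Tensor the resolution of Proposition \ref{prop:bimodule} with $\sM(\G)$. In each degree we get a finite exact sequence of complexes, so its total complex is acyclic. By Corollary \ref{cor:reduction} every term has cohomology only in cohomological degree $0$. Hence the sequence of the groups $\mathsf{H}^0$ is exact, and it has the required terms. Its middle map is the identity on the top component, so it equals $S_{B_\lambda}$.
\end{proof}

\section{Description of positive energy modules}

In this section $f$ is an arbitrary nilpotent element unless stated otherwise. The statements for $\Lk$ are the case $f=0$.

\subsection{Resolution by induced modules}

\begin{theorem}\label{thm:resolution}
Let $\lambda\in\Prk$ and let $E$ be any $B_\lambda$-module. Then the family $(T_\lambda^\mu E)_{\mu\in\Xi}$ has a complete resolution over $\W^k$, functorial in $E$. In particular, there is an exact sequence
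\begin{align*}
  \cdots\to\bigoplus_{\substack{w\in\widehat W^\lambda\\ \ell(w)=2}}\MM_f(T_\lambda^{\lambda_w}E)\to
  \bigoplus_{\substack{w\in\widehat W^\lambda\\ \ell(w)=1}}\MM_f(T_\lambda^{\lambda_w}E)\to\MM_f(E)\to\LL(E)\to0.
\end{align*}
Moreover, $\LL(E)\simeq\LL(B_\lambda)\otimes_{B_\lambda}E$, and each $\LL(B_\lambda)_n$ is a finitely generated projective right $B_\lambda$-module. Hence $\LL$ is exact and commutes with direct sums.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:projective} and Proposition \ref{prop:homotopy}, each graded component of the resolution in Proposition \ref{prop:W bimodule} is a bounded exact complex of finitely generated projective right $B_\lambda$-modules. Such a complex is split. So it stays exact after applying $\otimes_{B_\lambda}E$, the images of its maps are projective, and their formation commutes with $\otimes_{B_\lambda}E$. The functors $\MM_f$ and $\MM_f^\vee$ also commute with $\otimes_{B_\lambda}E$, the second one because each $\sM'(\W^k)_n$ is free of finite rank.
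\end{proof}

\subsection{Equivalence with modules over the Zhu algebra}

We can now prove the main theorem.

\begin{theorem}\label{thm:equivalence}
The functors $\LL$ and $\Omega$ are mutually inverse equivalences between the category of $A(\W_k)$-modules and the category of positive energy $\W_k$-modules.
\end{theorem}

\begin{proof}
Let $E$ be an $A(\W_k)$-module. Decomposing it according to \eqref{eq:zhu W} and applying Theorem \ref{thm:resolution}, we obtain an exact sequence of $\W^k$-modules
\begin{align}\label{eq:four terms}
  \MM_f(E')\to\MM_f(E)\xrightarrow{\ S_E\ }\MM_f^\vee(E)\to\MM_f^\vee(E').
\end{align}
By Lemma \ref{lem:non-admissible}, $E'$ is a finite direct sum of modules on which $Z(\g)$ acts through characters different from all $\chi_\mu$, $\mu\in\Prk$. By \eqref{eq:zhu W}, no nonzero subquotient of $E'$ is an $A(\W_k)$-module.

Let $M$ be a $\W_k$-module. By (P1) every homomorphism $\MM_f(E')\to M$ is zero. So the left half of \eqref{eq:four terms} gives
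\begin{align}\label{eq:adjunction}
  \Hom_{\W_k}(\LL(E),M)=\Hom_{A(\W_k)}(E,\Omega(M)).
\end{align}
Since $\Omega\circ\LL$ is the identity, $\LL$ is fully faithful.

Now let $M=\bigoplus_{n\in\N_0}M_n$ have positive energy and take $E=M_0$. By \eqref{eq:adjunction} and (P2), the identity of $E$ extends to graded homomorphisms
\begin{align*}
  \iota\colon\LL(E)\to M \qquad\text{and}\qquad \pi\colon M\to\MM_f^\vee(E).
\end{align*}
The image of $M$ in $\MM_f^\vee(E')$ is a $\W_k$-module. Its intersection with $E'$ is an $A(\W_k)$-module, hence zero, and so the image itself is zero by (P3). The right half of \eqref{eq:four terms} now shows that $\pi(M)\subset\LL(E)$. The map $\pi\iota$ is the identity on $E$, hence on $\LL(E)$. Therefore $M\simeq\LL(M_0)\oplus\ker\pi$, where $\ker\pi$ is a graded submodule concentrated in positive degrees.

We shift the grading of $\ker\pi$ and repeat the argument. Every $M_n$ is exhausted after $n+1$ steps. Thus $M\simeq\bigoplus_{n\in\N_0}\LL(E_n)\simeq\LL(\bigoplus_nE_n)$ for some $A(\W_k)$-modules $E_n$, and $\LL$ is essentially surjective.
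\end{proof}

\begin{corollary}\label{cor:submodules}
Let $E$ be an $A(\W_k)$-module. The map $S_E\colon\MM_{\W_k}(E)\to\MM^\vee_{\W_k}(E)$ is an isomorphism, and $E_1\mapsto\LL(E_1)$ is a bijection from submodules of $E$ to submodules of $\LL(E)$. In particular, a positive energy module generated by a simple top component is simple.
\end{corollary}

\begin{proof}
By \eqref{eq:adjunction} and (P1) we have $\MM_{\W_k}(E)=\LL(E)$. The module $\MM^\vee_{\W_k}(E)$ has positive energy, so it is generated by $\Omega(\MM^\vee_{\W_k}(E))=E$. Hence $S_E$ is bijective. Let $N\subset\LL(E)$ be a submodule and put $E_1=N\cap E$. Since $\LL$ is exact, $N/\LL(E_1)$ is a submodule of $\LL(E/E_1)$. It meets the top component trivially, so it is zero by (P3).
\end{proof}

For $V=\W_k$, multiplication of modes gives a pairing $\langle\cdot\,,\cdot\rangle\colon\sM'(V)_n\times\sM(V)_n\to A(V)$. It makes $\mathfrak{A}_n=\sM(V)_n\otimes_{A(V)}\sM'(V)_n$ into an algebra, the $n$-th \emph{mode transition algebra} of \cite{DGK25}. The \emph{strong identity condition} requires that for every $n$ there be an element $\sum_ib_i\otimes b_i'\in\mathfrak{A}_n$ such that
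\begin{align}\label{eq:strong}
  \sum\nolimits_i\langle b',b_i\rangle\,b_i'=b' \qquad\text{and}\qquad \sum\nolimits_ib_i\,\langle b_i',b\rangle=b
\end{align}
for all $b'\in\sM'(V)_n$ and $b\in\sM(V)_n$.

\begin{corollary}\label{cor:strong}
For every admissible number $k$, the vertex algebras $\Lk$ and $\W_k$ satisfy the strong identity condition.
\end{corollary}

\begin{proof}
In degree $n$, the isomorphism $S_E$ of Corollary \ref{cor:submodules} sends $b\otimes u$ to the map $b'\mapsto\langle b',b\rangle u$. Take $E=\sM'(V)_n$ and let $\sum_ib_i\otimes b_i'$ be the preimage of the identity map. This gives the first equation in \eqref{eq:strong}. It implies that $\sum_ib_i\langle b_i',b\rangle-b$ pairs to zero with every $b'$. The second equation now follows from the injectivity of $S_E$ for $E=A(V)$.
\end{proof}

\begin{remark}
\leavevmode
\begin{enumerate}
  \item By \cite{DGK25}, Corollary \ref{cor:strong} implies that $\Lk$ has the smoothing property, and that its $n$-th higher Zhu algebra is $\mathfrak{A}_0\times\dots\times\mathfrak{A}_n$.
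  \item If $f$ lies in the dense orbit of the associated variety of $\Lk$, then $A(\W_k)$ is semisimple \cite{AE23}. Theorem \ref{thm:equivalence} then says that all positive energy modules are completely reducible. For an even good grading this gives an algebraic proof of the rationality theorem of \cite{Ara15b,AE23,McR21}.
\end{enumerate}
\end{remark}

\subsection{Graded components and characters}

We put $\phi(z)=\prod_{m\in\N}(1-z^m)$. For $\mu\in\Xi$ and $n\in\N_0$, let $b_{\mu,n}$ be the coefficient of $e^\mu z^n$ in
\begin{align}\label{eq:branching}
  \frac{\sum_{w\in\widehat W_\lambda}(-1)^{\ell(w)}e^{\lambda_w}z^{n_w}}
  {\phi(z)^{\dim\h}\prod_{m\in\N}\prod_{\alpha\in\Delta}(1-e^\alpha z^m)}.
\end{align}

\begin{theorem}\label{thm:branching}
Let $f=0$ and let $E$ be any $A_\lambda$-module. Then we have an isomorphism of $\g$-modules
\begin{align*}
  \LL(E)_n\simeq\bigoplus_{\mu\in\Xi}(T_\lambda^\mu E)^{\oplus b_{\mu,n}}.
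\end{align*}
In particular, every graded component of a simple positive energy $\Lk$-module is a finite direct sum of simple $\g$-modules.
\end{theorem}

\begin{proof}
The $\g$-module $\LL(L(\lambda))_n$ is a quotient of $F_n\otimes L(\lambda)$. By Lemma \ref{lem:semisimple} it is a finite direct sum of modules $L(\mu)$, $\mu\in\Xi$. Since $\ch L(\mu)=\vartheta(\mu)$, the multiplicity of $L(\mu)$ is the coefficient of $e^\mu$ in $\prod_{\alpha\in\Delta_+}(1-e^{-\alpha})\ch\LL(L(\lambda))_n$. By Proposition \ref{prop:hw}, or by the character formula of \cite{KW88}, this coefficient is $b_{\mu,n}$. Proposition \ref{prop:bimodule} therefore gives $\LL(A_\lambda)_n\simeq\bigoplus_\mu X_\mu^{\oplus b_{\mu,n}}$ as bimodules. We tensor with $E$ and use Theorem \ref{thm:resolution} and Lemma \ref{lem:projective}. Finally, $T_\lambda^\mu E$ is simple whenever $E$ is.
\end{proof}

To obtain numerical characters we need the size of the translations. Let
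\begin{align*}
  P(\mu)=\prod_{\alpha\in\Delta(\lambda)\cap\Delta_+}\frac{\langle\mu+\rho,\alpha^\vee\rangle}{\langle\lambda+\rho,\alpha^\vee\rangle}
  \qquad\text{and}\qquad
  \Theta_\lambda(z)=\sum_{w\in\widehat W^\lambda}(-1)^{\ell(w)}P(\lambda_w)\,z^{n_w}.
\end{align*}

\begin{lemma}\label{lem:harmonic}
Let $c\colon\Xi\to\R_{\geq0}$ satisfy $\sum_{\nu\in\Xi}[F\otimes L(\mu):L(\nu)]\,c(\nu)=c(\mu)\dim F$ for all $\mu\in\Xi$ and all $F$. Then $c(\mu)=c(\lambda)P(\mu)$.
\end{lemma}

\begin{proof}
We may assume that $c\neq0$. Extend $c$ to a function on $\lambda+Q$ which is antisymmetric for the dot action of $W_\lambda$. By \eqref{eq:brauer} we have
\begin{align}\label{eq:mean value}
  \sum_{\eta\in Q}\dim F_\eta\;c(\xi+\eta)=c(\xi)\dim F
\end{align}
for $\xi\in\Xi$, and then for all $\xi\in\lambda+Q$ by antisymmetry. So $c$ is killed by the ideal of $\C[Q]$ generated by the elements $\ch F-\dim F$, where $Q$ acts by shifts. On the maximal torus of the adjoint group these elements vanish simultaneously only at the identity. The ideal thus contains a power of the augmentation ideal, and $c$ is a polynomial.

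By antisymmetry $c=Pg$ with a $W_\lambda$-invariant real polynomial $g$, which is nonnegative at all regular points of $\lambda+Q$. Let $P_0$ and $g_0$ be the homogeneous components of top degree. Then $g_0\geq0$ on the real span of $Q$. Equation \eqref{eq:mean value} for $F=\g$ shows that the Laplacian kills $P_0g_0$. A homogeneous harmonic polynomial is orthogonal, on the unit sphere, to all polynomials of lower degree. But the integral of $P_0g_0\cdot P_0$ over the sphere is positive. Hence $g_0$ has degree zero and $g$ is constant.
\end{proof}

For a finitely generated $\g$-module $E$, let $\mult E$ denote its Bernstein multiplicity, that is, the normalized leading coefficient of its Hilbert polynomial.

\begin{theorem}\label{thm:characters}
Let $\lambda\in\Prk$.
\begin{enumerate}
  \item For a nonzero finitely generated $A_\lambda$-module $E$, the $\Lk$-module $\LL(E)$ satisfies
  \begin{align*}
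    \sum_{n\in\N_0}\mult(\LL(E)_n)\,z^n=\mult E\cdot\frac{\Theta_\lambda(z)}{\phi(z)^{\dim\g}}.
  \end{align*}
  If $E$ is a simple cuspidal weight module, the same holds with $\mult$ replaced by the common dimension of the weight spaces.
  \item For any nilpotent $f$ and any finite-dimensional $B_\lambda$-module $N$, the $\W_k$-module $\LL(N)$ satisfies
  \begin{align*}
    \sum_{n\in\N_0}\dim(\LL(N)_n)\,z^n=\dim N\cdot\frac{\Theta_\lambda(z)}{\phi(z)^{\dim\g^f}}.
  \end{align*}
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:semisimple} and Theorem \ref{thm:BG}, the bimodule $F\otimes X_\mu$ is the direct sum of the $X_\nu$ with multiplicities $[F\otimes L(\mu):L(\nu)]$.

In case (i), all modules $T_\lambda^\mu E$ have the same Gelfand--Kirillov dimension, because each of them is a summand of the tensor product of any other with some $F$. The multiplicity in this dimension is additive, and $\mult(F\otimes T_\lambda^\mu E)=\dim F\cdot\mult T_\lambda^\mu E$. So Lemma \ref{lem:harmonic} gives $\mult T_\lambda^\mu E=P(\mu)\mult E$. If $E$ is cuspidal, all root vectors act bijectively on $F\otimes E$ and on its summands, and the same argument applies to the dimension of the weight spaces. In case (ii), the last assertion of Lemma \ref{lem:projective} shows that $c(\mu)=\dim T_\lambda^\mu N$ satisfies the hypothesis of Lemma \ref{lem:harmonic}, so $\dim T_\lambda^\mu N=P(\mu)\dim N$.

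The formulas now follow by taking Euler characteristics in Theorem \ref{thm:resolution}, using \eqref{eq:components} in case (i) and the basis from Proposition \ref{prop:homotopy} in case (ii).
\end{proof}

\begin{remark}
Let $\mathbb{O}$ be the nilpotent orbit which is dense in the associated variety of $J_\lambda$, and let $f\in\mathbb{O}$. Then $B_\lambda$ is nonzero and finite-dimensional \cite{Gin09,Los11}. So, up to a constant factor, the series in (i) is the graded dimension of a simple $\W_k$-module divided by $\phi(z)^{\dim\mathbb{O}}$. For cuspidal modules in type $A$ the orbit $\mathbb{O}$ is minimal, and this is the relation proved in \cite{KR19,Kaw21}.
\end{remark}

\section{Examples}
\label{sec:examples}

\subsection{Lie algebra $\mathfrak{sl}_2$}

Let $\g=\mathfrak{sl}_2$ and $k+2=p/q$ with $q\geq2$. We identify a weight $\mu$ with the number $\langle\mu+\rho,\alpha^\vee\rangle$. The non-integral weights in $\Prk$ are $\lambda=r-\frac pqs$ with $1\leq r\leq p-1$ and $1\leq s\leq q-1$. For them $W_\lambda$ is trivial, and the weights $\lambda_w$ are the numbers $\pm r+2pj-\frac pqs$ with $j\in\Z$. By \eqref{eq:nw} we get
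\begin{align*}
  \Theta_\lambda(z)=\sum_{j\in\Z}\big(z^{j(pqj+qr-ps)}-z^{(pj+r)(qj+s)}\big).
\end{align*}
Let $E$ be any $\mathfrak{sl}_2$-module with central character $\chi_\lambda$. It need not be simple or a weight module. By Theorem \ref{thm:resolution}, $\LL(E)$ is the quotient of $\MM(E)$ by the submodule generated by two translations of $E$, lying in degrees $rs$ and $(p-r)(q-s)$. For $f\neq0$ the same theorem gives the Feigin--Fuchs resolution of the Virasoro minimal models.

\subsection{Tableau bases in the principal nilpotent orbit}

Let $\g=\mathfrak{sl}_N$ and $q\geq N$, and let $\lambda\in\Prk$ correspond to the principal nilpotent orbit. These weights are listed in \cite{FHK21}, and they satisfy $\Delta(\lambda)=\emptyset$. So $\Xi=\lambda+Q$, and every module with central character $\chi_\lambda$ is an $A_\lambda$-module.

Let $T(v)$ be a Gelfand--Tsetlin tableau with $N$ rows such that $v_{N,i}-v_{N,i+1}=\langle\lambda+\rho,\alpha_i^\vee\rangle$ and no two entries differ by an integer. The tableaux $T(v+u)$, with $u$ integral and zero in the top row, form a basis of a simple module $V(T(v))$ on which $\g$ acts by the Gelfand--Tsetlin formulas. It is the only simple Gelfand--Tsetlin module having any of these tableaux in its support \cite{DFO94}. For $N\geq3$ its weight multiplicities are infinite. We regard $\gamma\in Q\subset\Z^N$ as an integral tableau concentrated in the top row.

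\begin{corollary}
For $E=V(T(v))$ we have
\begin{align*}
  \LL(E)_n\simeq\bigoplus_{\gamma\in Q}V(T(v+\gamma))^{\oplus b_{\lambda+\gamma,n}}.
\end{align*}
Thus the whole simple $\Lk$-module $\LL(E)$ has a basis of tableaux on which $\g$ acts by the Gelfand--Tsetlin formulas. The basis vectors with prescribed lower $N-1$ rows have the generating function $\Theta_\lambda(z)\,\phi(z)^{1-N^2}$.
\end{corollary}

\begin{proof}
Tensoring with a finite-dimensional module preserves local finiteness over the center of each $U(\mathfrak{gl}_m)$, $m\leq N$, and shifts its characters by integral weights \cite{BG80}. So $T_\lambda^{\lambda+\gamma}E$ is a simple Gelfand--Tsetlin module supported on integral shifts of $T(v)$. Its central character shows that the top row is shifted by $\gamma$. Hence it is isomorphic to $V(T(v+\gamma))$, and Theorem \ref{thm:branching} gives the decomposition. The generating function is $\sum_{\gamma,n}b_{\lambda+\gamma,n}z^n$, which we obtain by replacing every $e^\mu$ in \eqref{eq:branching} by $1$.
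\end{proof}

\begin{thebibliography}{BMRT26}
\small

\bibitem[AM95]{AM95} D.~Adamovi\'c, A.~Milas, \emph{Vertex operator algebras associated to modular invariant representations for $A_1^{(1)}$}, Math. Res. Lett. \textbf{2} (1995).

\bibitem[Ara07]{Ara07} T.~Arakawa, \emph{Representation theory of $\W$-algebras}, Invent. Math. \textbf{169} (2007).

\bibitem[Ara14]{Ara14} T.~Arakawa, \emph{Two-sided BGG resolutions of admissible representations}, Represent. Theory \textbf{18} (2014).

\bibitem[Ara15a]{Ara15a} T.~Arakawa, \emph{Associated varieties of modules over Kac--Moody algebras and $C_2$-cofiniteness of $W$-algebras}, Int. Math. Res. Not. (2015).

\bibitem[Ara15b]{Ara15b} T.~Arakawa, \emph{Rationality of $W$-algebras: principal nilpotent cases}, Ann. of Math. \textbf{182} (2015).

\bibitem[Ara16]{Ara16} T.~Arakawa, \emph{Rationality of admissible affine vertex algebras in the category $\mathcal{O}$}, Duke Math. J. \textbf{165} (2016).

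\bibitem[ACK23]{ACK23} T.~Arakawa, T.~Creutzig, K.~Kawasetsu, \emph{Weight representations of affine Kac--Moody algebras and small quantum groups}, arXiv:2311.10233.

\bibitem[AE23]{AE23} T.~Arakawa, J.~van Ekeren, \emph{Rationality and fusion rules of exceptional $\W$-algebras}, J. Eur. Math. Soc. \textbf{25} (2023).

\bibitem[AEL26]{AEL26} T.~Arakawa, J.~van Ekeren, H.~Li, \emph{Modular invariance of characters of quasi-lisse vertex algebras}, arXiv:2605.29921.

\bibitem[AFR17]{AFR17} T.~Arakawa, V.~Futorny, L.\,E.~Ramirez, \emph{Weight representations of admissible affine vertex algebras}, Comm. Math. Phys. \textbf{353} (2017).

\bibitem[BG80]{BG80} J.~Bernstein, S.~Gelfand, \emph{Tensor products of finite and infinite dimensional representations of semisimple Lie algebras}, Compositio Math. \textbf{41} (1980).

\bibitem[BMRT26]{BMRT26} M.~Bershtein, E.~Mukhin, L.~Rybnikov, A.~Trufanov, \emph{Athinization of irreducible $\widehat{\mathfrak{gl}}_n$-modules with dominant highest weights}, arXiv:2607.07653.

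\bibitem[DGK25]{DGK25} C.~Damiolini, A.~Gibney, D.~Krashen, \emph{Conformal blocks on smoothings via mode transition algebras}, Comm. Math. Phys. \textbf{406} (2025).

\bibitem[DK06]{DK06} A.~De Sole, V.~Kac, \emph{Finite vs affine $W$-algebras}, Jpn. J. Math. \textbf{1} (2006).

\bibitem[DFO94]{DFO94} Yu.~Drozd, V.~Futorny, S.~Ovsienko, \emph{Harish-Chandra subalgebras and Gelfand--Zetlin modules}, in: Finite-dimensional algebras and related topics, Kluwer, 1994.

\bibitem[Fie06]{Fie06} P.~Fiebig, \emph{The combinatorics of category $\mathcal{O}$ over symmetrizable Kac--Moody algebras}, Transform. Groups \textbf{11} (2006).

\bibitem[FKW92]{FKW92} E.~Frenkel, V.~Kac, M.~Wakimoto, \emph{Characters and fusion rules for $W$-algebras via quantized Drinfeld--Sokolov reduction}, Comm. Math. Phys. \textbf{147} (1992).

\bibitem[FZ92]{FZ92} I.~Frenkel, Y.~Zhu, \emph{Vertex operator algebras associated to representations of affine and Virasoro algebras}, Duke Math. J. \textbf{66} (1992).

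\bibitem[FHK21]{FHK21} V.~Futorny, O.\,A.~Hern\'andez Morales, L.~K\v{r}i\v{z}ka, \emph{Admissible representations of simple affine vertex algebras}, arXiv:2107.11128.

\bibitem[FHR20]{FHR20} V.~Futorny, O.\,A.~Hern\'andez Morales, L.\,E.~Ramirez, \emph{Simple modules for affine vertex algebras in the minimal nilpotent orbit}, arXiv:2002.05568.

\bibitem[FK21]{FK21} V.~Futorny, L.~K\v{r}i\v{z}ka, \emph{Positive energy representations of affine vertex algebras}, Comm. Math. Phys. \textbf{383} (2021).

\bibitem[GL26]{GL26} X.~Gao, J.~Liu, \emph{On strong identities of almost-canonically seminormed rings}, arXiv:2606.05965.

\bibitem[Gin09]{Gin09} V.~Ginzburg, \emph{Harish-Chandra bimodules for quantized Slodowy slices}, Represent. Theory \textbf{13} (2009).

\bibitem[Jan79]{Jan79} J.\,C.~Jantzen, \emph{Moduln mit einem h\"ochsten Gewicht}, Lecture Notes in Math. \textbf{750}, Springer, 1979.

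\bibitem[Jan83]{Jan83} J.\,C.~Jantzen, \emph{Einh\"ullende Algebren halbeinfacher Lie-Algebren}, Springer, 1983.

\bibitem[KRW03]{KRW03} V.~Kac, S.-S.~Roan, M.~Wakimoto, \emph{Quantum reduction for affine superalgebras}, Comm. Math. Phys. \textbf{241} (2003).

\bibitem[KW88]{KW88} V.~Kac, M.~Wakimoto, \emph{Modular invariant representations of infinite-dimensional Lie algebras and superalgebras}, Proc. Natl. Acad. Sci. USA \textbf{85} (1988).

\bibitem[KW04]{KW04} V.~Kac, M.~Wakimoto, \emph{Quantum reduction and representation theory of superconformal algebras}, Adv. Math. \textbf{185} (2004).

\bibitem[Kaw21]{Kaw21} K.~Kawasetsu, \emph{Relaxed highest-weight modules III: character formulae}, Adv. Math. \textbf{393} (2021).

\bibitem[KR19]{KR19} K.~Kawasetsu, D.~Ridout, \emph{Relaxed highest-weight modules I: rank $1$ cases}, Comm. Math. Phys. \textbf{368} (2019).

\bibitem[KR22]{KR22} K.~Kawasetsu, D.~Ridout, \emph{Relaxed highest-weight modules II: classifications for affine vertex algebras}, Commun. Contemp. Math. \textbf{24} (2022).

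\bibitem[KM04]{KM04} O.~Khomenko, V.~Mazorchuk, \emph{Structure of modules induced from simple modules with minimal annihilator}, Canad. J. Math. \textbf{56} (2004).

\bibitem[KS18]{KS18} S.~Koshida, R.~Sato, \emph{On resolution of highest weight modules over the $\mathcal{N}=2$ superconformal algebra}, arXiv:1810.13147.

\bibitem[Kum02]{Kum02} S.~Kumar, \emph{Kac--Moody groups, their flag varieties and representation theory}, Birkh\"auser, 2002.

\bibitem[Los11]{Los11} I.~Losev, \emph{Finite-dimensional representations of $W$-algebras}, Duke Math. J. \textbf{159} (2011).

\bibitem[McR21]{McR21} R.~McRae, \emph{On rationality for $C_2$-cofinite vertex operator algebras}, arXiv:2108.01898.

\bibitem[MS97]{MS97} D.~Mili\v{c}i\'c, W.~Soergel, \emph{The composition series of modules induced from Whittaker modules}, Comment. Math. Helv. \textbf{72} (1997).

\bibitem[RW82]{RW82} A.~Rocha-Caridi, N.~Wallach, \emph{Projective modules over graded Lie algebras I}, Math. Z. \textbf{180} (1982).

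\bibitem[Zhu96]{Zhu96} Y.~Zhu, \emph{Modular invariance of characters of vertex operator algebras}, J. Amer. Math. Soc. \textbf{9} (1996).

\end{thebibliography}

\end{document}
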